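\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\KR}{{\rm K}}
\newcommand{\LR}{{\rm L}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity of cubical local $h$-vectors]{Positivity and unimodality of cubical local $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis attached a short and a long local $h$-vector to a cubical subdivision of a cube, and asked whether both are unimodal and whether the long one is nonnegative. For regular subdivisions in every dimension, we prove that the short vector is unimodal and the long one is nonnegative. It suffices to assume regularity along the faces of codimension two. Consequently, Adin's long cubical $h$-vector of a Buchsbaum complex increases under such subdivisions. For locally quasi-geometric subdivisions, we answer both unimodality questions in the negative. We also show that nonnegativity of the long vector fails if balls are replaced by rational homology balls.
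\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Stanley's local $h$-vector \cite{Sta92} measures the effect of a subdivision on the $h$-vector of a simplicial complex. Athanasiadis \cite{Ath10} developed the corresponding theory for Adin's short and long cubical $h$-vectors \cite{Ad96}. To a cubical subdivision $\Gamma$ of a cube $C$ he associated a short local $h$-polynomial $\ell_C(\Gamma,x)$ and a long one $\LR_C(\Gamma,x)$. He proved that both are symmetric, and that the short one has nonnegative coefficients if $\Gamma$ is locally quasi-geometric. For that class of subdivisions he asked whether $\ell_C(\Gamma,x)$ is unimodal, whether $\LR_C(\Gamma,x)$ is nonnegative and whether $\LR_C(\Gamma,x)$ is unimodal \cite[Questions 4.4, 6.8 and 6.9]{Ath10}. He also asked whether the long cubical $h$-vector of a Buchsbaum complex increases under subdivision \cite[Question 6.10]{Ath10}.

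Our first theorem concerns geometric subdivisions. Regularity at a vertex is defined in Section \ref{sec:pos}. A regular subdivision has this property at all of its vertices.

\begin{theorem} \label{thm:pos}
Let $\Gamma$ be a geometric cubical subdivision of a geometric cube $C$ of positive dimension. Assume that $\Gamma$ is regular at each of its vertices which lies in a face of $C$ of codimension at least two. Then $\ell_C(\Gamma,x)$ is unimodal and $\LR_C(\Gamma,x)$ has nonnegative coefficients.
\end{theorem}

\begin{corollary} \label{cor:mono}
Let $\KR'$ be a cubical subdivision of a Buchsbaum cubical complex $\KR$. Assume that the restriction of $\KR'$ to each face of positive dimension is isomorphic to a subdivision as in Theorem \ref{thm:pos}, for instance to a regular one. Then $h^{(c)}(\KR',x) \ge h^{(c)}(\KR,x)$ coefficientwise.
\end{corollary}

Our second theorem answers two of the questions in the negative and puts a limit on possible proofs of the third.

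\begin{theorem} \label{thm:neg}
Let $C$ be a cube of dimension $d \ge 3$.
\begin{itemize}
\item[(a)] There is a locally quasi-geometric cubical subdivision $\Gamma$ of $C$ with
\begin{eqnarray*}
\ell_C(\Gamma,x) &=& 2^d (1+x+\cdots+x^d) + 2^{d-1}(x+x^{d-1}), \\
\LR_C(\Gamma,x) &=& 2^d x + 2^{d-1}(x^2+\cdots+x^{d-1}) + 2^d x^d.
\end{eqnarray*}
The second polynomial is not unimodal, and neither is the first if $d \ge 4$.
\item[(b)] If $d$ is odd, there is a locally quasi-geometric rational homology subdivision $\Gamma$ of $C$ with
$$ \LR_C(\Gamma,x) \ = \ 2^{d-1} (x^2-x^3+x^4-\cdots+x^{d-1}). $$
For $d \ge 5$ this polynomial has a negative coefficient.
\end{itemize}
\end{theorem}

Unimodality of $\ell_C(\Gamma,x)$ for regular subdivisions was suggested in \cite[Remark 5.3]{Ath10}. We deduce it, one vertex at a time, from known Lefschetz theorems for simplicial objects, and then observe that it forces the long polynomial to be nonnegative. The example in part (a) of Theorem \ref{thm:neg} is a cubical version of the simplicial example in \cite[Example 3.4]{Ath12}. Part (b) replaces one piece of that example by a twisted interval bundle over real projective space.

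These results fall short of a full solution. We do not decide whether $\LR_C(\Gamma,x)$ is nonnegative for all locally quasi-geometric, or even all geometric, subdivisions in dimensions $d \ge 5$. We do not settle monotonicity for arbitrary subdivisions. Nor do we prove the cubical generalized lower bound conjecture, which is contained in the unimodality question for regular subdivisions (Remark \ref{rem:glbc}).

Section \ref{sec:back} collects definitions and the results we quote. Section \ref{sec:vert} splits the short local $h$-polynomial into contributions of vertices and treats dimensions at most four. Theorem \ref{thm:pos} and Corollary \ref{cor:mono} are proved in Section \ref{sec:pos}, and Theorem \ref{thm:neg} in Section \ref{sec:neg}.

\section{Face enumeration and subdivisions}
\label{sec:back}

We follow the conventions of \cite{Ath10}. Inequalities between polynomials are coefficientwise. A polynomial $\sum_{i=0}^d p_i x^i$ will be called \emph{$d$-unimodal} if $p_i = p_{d-i}$ for all $i$ and $0 \le p_0 \le p_1 \le \cdots \le p_{\lfloor d/2 \rfloor}$. A sum of $d$-unimodal polynomials is $d$-unimodal.

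\subsection{Simplicial complexes}
The $h$-polynomial of a $(d-1)$-dimensional simplicial complex $\Delta$ is
$$ h(\Delta,x) \ = \ \sum_{E \in \Delta} x^{|E|} (1-x)^{d-|E|}. $$
It is unchanged by coning. We will use the following three results.

\begin{theorem} \label{thm:known}
\begin{itemize}
\item[(a)] {\rm (\cite{Adi18, PP20})} If $\Delta$ triangulates the $(d-1)$-dimensional sphere, then $h(\Delta,x)$ is $d$-unimodal.
\item[(b)] {\rm (\cite{AY21}; see \cite[Section 5]{Ath22})} If $\Delta$ triangulates the $(d-1)$-dimensional ball and $\partial\Delta$ is an induced subcomplex of $\Delta$, then $h(\Delta,x) - h(\partial\Delta,x)$ is $d$-unimodal.
\item[(c)] {\rm (special case of \cite[Theorem 6.1]{KS16})} Let ${\mathcal T}$ be a regular triangulation, with rational vertices, of a $d$-dimensional polytope $P$. Let $v$ be a vertex of ${\mathcal T}$ and assume that the faces of $P$ containing $v$ form a Boolean lattice. Then
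$$ \sum_{Q} \ (-1)^{d - \dim(Q)} \, h(\lk_{{\mathcal T}_Q}(v),x) $$
is $d$-unimodal. Here $Q$ runs through the faces of $P$ containing $v$, and ${\mathcal T}_Q$ is the induced triangulation of $Q$.
\end{itemize}
\end{theorem}

\subsection{Cubical complexes}
A \emph{cubical complex} $\KR$ is a finite meet-semilattice whose lower intervals are face lattices of cubes. We write $\fF(\KR)$ for its poset of nonempty faces. Links of nonempty faces are simplicial complexes. If $\KR$ is pure and all these links are Cohen--Macaulay over some field, then $\KR$ is \emph{Buchsbaum}. For $\KR$ pure of dimension $d$, the short and long cubical $h$-polynomials are given by
\begin{eqnarray}
h^{(sc)}(\KR,x) &=& \sum_{v} \ h(\lk_\KR(v),x), \label{eq:sc} \\
(1+x)\, h^{(c)}(\KR,x) &=& 2^d + x\, h^{(sc)}(\KR,x) + (-2)^d \, \widetilde{\chi}(\KR)\, x^{d+2}. \label{eq:c}
\end{eqnarray}
Here $v$ runs through the vertices of $\KR$ and $\widetilde{\chi}$ is the reduced Euler characteristic \cite{Ad96}.

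\subsection{Cubical subdivisions}
A \emph{cubical subdivision} of $\KR$ is a cubical complex $\KR'$ with a carrier map $\sigma: \fF(\KR') \to \fF(\KR)$ which has the following property. For each $F \in \fF(\KR)$, the faces with carrier contained in $F$ form a subcomplex $\KR'_F$ which is a ball of dimension $\dim(F)$, and $\sigma^{-1}(F)$ is the set of its interior faces. If $\KR'_F$ is only required to be a $\QQ$-acyclic manifold with boundary, of dimension $\dim(F)$, we speak of a \emph{rational homology subdivision}.

Let $\Gamma$ be a subdivision, of either kind, of a cube $C$ of dimension $d \ge 1$. It is \emph{geometric} if it can be realized by convex polytopes subdividing a polytope which is combinatorially equivalent to $C$. It is \emph{locally quasi-geometric} if the following holds for every face $E$ of $\Gamma$ and vertex $v$ of $E$: no face of $C$ of dimension less than $\dim(E)$ contains the carriers of all edges of $E$ at $v$. The local $h$-polynomials of $\Gamma$ are
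\begin{eqnarray*}
\ell_C(\Gamma,x) &=& \sum_{F \in \fF(C)} (-1)^{d-\dim(F)} \, h^{(sc)}(\Gamma_F,x) \ = \ \sum_{i=0}^d \ell_i x^i, \\
\LR_C(\Gamma,x) &=& \sum_{F \in \fF(C)} (-1)^{d-\dim(F)} \, h^{(c)}(\Gamma_F,x) \ = \ \sum_{i=0}^{d+1} \LR_i x^i.
\end{eqnarray*}
We have $\widetilde{\chi}(\Gamma_F) = 0$ for all $F$, and $\sum_F (-2)^{\dim(F)} = (2-2)^d = 0$. Hence (\ref{eq:c}) gives
\begin{equation} \label{eq:rel}
x \, \ell_C(\Gamma,x) \ = \ (1+x) \, \LR_C(\Gamma,x),
\end{equation}
as in \cite[Proposition 6.3]{Ath10}. For cubical subdivisions we have $\ell_i = \ell_{d-i}$ and $\LR_i = \LR_{d+1-i}$ \cite[Theorem 4.2 and Corollary 6.5]{Ath10}. Moreover, if $\KR'$ is a cubical subdivision of a pure complex $\KR$, then \cite[Theorem 6.6]{Ath10}
\begin{equation} \label{eq:local}
h^{(c)}(\KR',x) \ = \ h^{(c)}(\KR,x) \ + \sum_{\dim(F) \ge 1} \LR_F(\KR'_F,x) \, h(\lk_\KR(F),x).
\end{equation}

\section{Contributions of vertices}
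\label{sec:vert}

This section reduces the positivity statements to properties of vertex links. For a vertex $v$ of a subdivision $\Gamma$ of the $d$-dimensional cube $C$, set
\begin{equation} \label{eq:lambda}
\lambda_v(x) \ = \sum_{\sigma(v) \le F \le C} (-1)^{d-\dim(F)} \, h(\lk_{\Gamma_F}(v),x).
\end{equation}
The faces $F$ in this sum form a Boolean lattice, whose rank is the codimension of $\sigma(v)$. By (\ref{eq:sc}),
\begin{equation} \label{eq:sum}
\ell_C(\Gamma,x) \ = \ \sum_v \lambda_v(x).
\end{equation}
For locally quasi-geometric cubical subdivisions, every $\lambda_v(x)$ has nonnegative coefficients \cite[Theorem 5.1]{Ath10}.

\begin{lemma} \label{lem:div}
If $\ell_C(\Gamma,x)$ is $d$-unimodal, then $\LR_C(\Gamma,x) \ge 0$.
\end{lemma}
\begin{proof}
By (\ref{eq:rel}) we have $\LR_0 = 0$ and
$$ \LR_{i+1} \ = \ (\ell_i - \ell_{i-1}) + (\ell_{i-2} - \ell_{i-3}) + \cdots, $$
where $\ell_j = 0$ for $j<0$. Every bracket is nonnegative when $i \le d/2$, so $\LR_j \ge 0$ for $0 \le j \le \lfloor d/2 \rfloor + 1$. The symmetry $\LR_j = \LR_{d+1-j}$, which follows from (\ref{eq:rel}) and the symmetry of $\ell_C(\Gamma,x)$, covers the remaining coefficients.
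\end{proof}

In low dimensions, nonnegativity needs no geometric hypothesis.

\begin{proposition} \label{prop:four}
Let $\Gamma$ be a locally quasi-geometric cubical subdivision of a cube of dimension $1 \le d \le 4$. Then $\LR_C(\Gamma,x) \ge 0$. If $d=4$, then $2\LR_2 \ge \LR_1$.
\end{proposition}
\begin{proof}
If $v$ is an interior vertex, then $\lambda_v(x)$ is the $h$-polynomial of a homology sphere of dimension $d-1$. Its constant term is $1$ and its coefficients in degrees $1,\dots,d$ are at least $1$. If $v$ is not interior, then $\lambda_v(x)$ is nonnegative and has constant term $0$. Therefore $\ell_i \ge \ell_0 \ge 0$ for $0 \le i \le d$.

It follows that $\LR_1 = \ell_0$ and $\LR_2 = \ell_1 - \ell_0$ are nonnegative. For $d \le 4$, symmetry shows that every coefficient of $\LR_C(\Gamma,x)$ equals $0$, $\LR_1$ or $\LR_2$. For $d=4$ we have $2\LR_2 = \LR_2 + \LR_3 = \ell_2 \ge \ell_0 = \LR_1$.
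\end{proof}

The last inequality is sharp, by part (a) of Theorem \ref{thm:neg}.

\section{Geometric subdivisions}
\label{sec:pos}

Throughout this section, $\Gamma$ is a geometric cubical subdivision of a $d$-dimensional geometric cube $C \subseteq \RR^d$. Let $v$ be a vertex of $\Gamma$ whose carrier has codimension $e$. Since cubes are simple polytopes, the tangent cones at $v$ of the faces of $\Gamma$ containing $v$ form a simplicial fan $\Sigma_v$. In suitable linear coordinates, its support is
$$ T \ = \ \RR^{d-e} \times \RR^e_{\ge 0}. $$
The faces of $T$ correspond to the faces $F$ of $C$ containing $v$. The part of $\Sigma_v$ in the face corresponding to $F$ realizes the simplicial complex $\lk_{\Gamma_F}(v)$.

\begin{definition}
The subdivision $\Gamma$ is \emph{regular at $v$} if there is a convex function on $T$ whose domains of linearity are the maximal cones of $\Sigma_v$.
\end{definition}

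If $\Gamma$ is regular, with convex piecewise linear function $\omega$, then the directional derivative of $\omega$ at $v$ shows that $\Gamma$ is regular at $v$.

\begin{lemma} \label{lem:reg}
If $\Gamma$ is regular at $v$, then $\lambda_v(x)$ is $d$-unimodal.
\end{lemma}
\begin{proof}
Let $\psi$ be a convex function as in the definition. The fan is simplicial, so $\psi$ is determined by its values on generators of the rays. Perturb each generator within the smallest face of $T$ containing it, and perturb these values. For small perturbations, neither the combinatorics of the fan nor strict convexity is affected. We may thus assume that $\Sigma_v$ and $\psi$ are rational.

Next we arrange that $\psi$ is positive on $T \sm \{0\}$. The function $\psi$ is the maximum of its linear pieces; let $\alpha$ be their average. Then $\psi \ge \alpha$ on $T$, with equality only at points which lie in all maximal cones. No nonzero point $p$ of $\RR^{d-e} \times \{0\}$ lies in all of them, since some maximal cone contains $-p$ and the cones are pointed. So we may replace $\psi$ by $\psi - \alpha + y_1 + \cdots + y_e$, where $y_1,\dots,y_e$ are the last $e$ coordinates.

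Now $P = \{p \in T : \psi(p) \le 1\}$ is a rational polytope of dimension $d$. The cones of $\Sigma_v$ cut out a triangulation ${\mathcal T}$ of $P$ having the origin as a vertex, and $\psi$ shows that ${\mathcal T}$ is regular. The faces of $P$ containing the origin are the intersections of $P$ with the faces of $T$, so they form a Boolean lattice. If $Q$ is the one corresponding to the face $F$ of $C$, then $\dim(Q) = \dim(F)$ and $\lk_{{\mathcal T}_Q}(0) = \lk_{\Gamma_F}(v)$. Hence $\lambda_v(x)$ is the polynomial in part (c) of Theorem \ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By (\ref{eq:sum}) and Lemma \ref{lem:div}, it suffices to show that $\lambda_v(x)$ is $d$-unimodal for every vertex $v$. Let $e$ be the codimension of $\sigma(v)$ and set $\Delta = \lk_\Gamma(v)$.

If $e=0$, then $\Sigma_v$ is complete, $\Delta$ is a sphere and $\lambda_v(x) = h(\Delta,x)$. Part (a) of Theorem \ref{thm:known} applies.

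If $e=1$, then $\Sigma_v$ subdivides a half-space, $\Delta$ is a ball and $\lambda_v(x) = h(\Delta,x) - h(\partial\Delta,x)$. A cone whose rays lie in the bounding hyperplane lies in that hyperplane. Thus $\partial\Delta$ is an induced subcomplex, and part (b) of Theorem \ref{thm:known} applies.

If $e \ge 2$, then $\Gamma$ is regular at $v$ by assumption, and Lemma \ref{lem:reg} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
In (\ref{eq:local}), each $\LR_F(\KR'_F,x)$ is nonnegative by Theorem \ref{thm:pos}. Each $h(\lk_\KR(F),x)$ is nonnegative because the link is Cohen--Macaulay.
\end{proof}

\begin{remark} \label{rem:glbc}
Strengthening Theorem \ref{thm:pos} to unimodality of $\LR_C(\Gamma,x)$ would have a notable consequence. Let $\Gamma$ be the Schlegel diagram of a cubical $(d+1)$-dimensional polytope $Q$ with respect to a facet $C$. This is a regular subdivision of $C$ which is trivial on proper faces. We have $\ell_C(\Gamma,x) = h^{(sc)}(\partial Q,x) - 2^d(1+x^d)$, so (\ref{eq:c}) and (\ref{eq:rel}) give
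$$ \LR_C(\Gamma,x) \ = \ h^{(c)}(\partial Q,x) - 2^d(1+x^{d+1}). $$
Unimodality of this polynomial amounts to the inequalities $h^{(c)}_i(\partial Q) \ge h^{(c)}_{i-1}(\partial Q)$ for $2 \le i \le (d+1)/2$. These are the inequalities of the cubical generalized lower bound conjecture \cite{Ad96, BBC97}.
\end{remark}

\section{Counterexamples}
\label{sec:neg}

Both parts of Theorem \ref{thm:neg} come from one construction. Let $d \ge 3$ and let $N$ be a cubical complex which is a $d$-dimensional PL manifold with boundary $Z$. We call $N$ \emph{collared} if $Z$ is a PL sphere and $\lk_N(v)$ is the cone over $\lk_Z(v)$ for every vertex $v$ of $Z$.

Given a collared $N$, identify one $(d-1)$-dimensional face of $Z$ with a facet $G$ of a $d$-dimensional cube $C$. Let $\Gamma(N) = N \cup C$ be the resulting cubical complex, which is homeomorphic to $N$. Define carriers by
$$ \sigma(E) \ = \ \begin{cases}
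C, & \text{if $E = G$ or $E \in N \sm Z$,} \\
G, & \text{if $E \in Z$ and $E$ is not contained in $G$,} \\
E, & \text{if $E$ is a face of $C$ other than $G$.}
\end{cases} $$
The faces with carrier $C$ are the interior faces of $\Gamma(N)$. The restriction to $G$ is the ball $Z \sm \{G\}$, whose interior faces are those with carrier $G$. The restriction to any other proper face of $C$ is trivial. Thus $\Gamma(N)$ is a cubical subdivision of $C$ if $N$ is a ball, and a rational homology subdivision if $N$ is $\QQ$-acyclic.

\begin{proposition} \label{prop:glue}
Let $N$ be collared and $\QQ$-acyclic. Then $\Gamma = \Gamma(N)$ is locally quasi-geometric and
$$ \ell_C(\Gamma,x) \ = \ 2^{d-1}(x+x^{d-1}) \ + \sum_{v} h(\lk_N(v),x), $$
where $v$ runs through the interior vertices of $N$.
\end{proposition}
\begin{proof}
Let $E$ be a face of $\Gamma$ and $v$ a vertex of $E$. There are three cases.
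\begin{itemize}
\item If $E$ is a face of $C$, then each of its edges is its own carrier, since $d \ge 3$. The edges of $E$ at $v$ lie in no face of $C$ of smaller dimension.
\item If $E \in N \sm Z$, then some edge of $E$ at $v$ is not in $Z$. This is clear when $v \notin Z$, and follows from the cone condition otherwise. That edge has carrier $C$.
\item If $E \in Z$ is not contained in $G$, then some edge of $E$ at $v$ is not contained in $G$, because $E \cap G$ is a proper, possibly empty, face of $E$. That edge has carrier $G$, and $\dim(G) \ge \dim(E)$.
\end{itemize}
Hence $\Gamma$ is locally quasi-geometric.

We now compute the contributions (\ref{eq:lambda}). An interior vertex $v$ of $N$ contributes $h(\lk_N(v),x)$. A vertex $v$ of $Z$ outside $G$ contributes $h(\lk_N(v),x) - h(\lk_Z(v),x)$, which is zero by the cone condition. A vertex of $C$ outside $G$ also contributes zero, since all links in (\ref{eq:lambda}) are then simplices.

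Finally, let $v$ be one of the $2^{d-1}$ vertices of $G$ and set $S = \lk_Z(v)$. For faces $F \ni v$ of $C$ other than $C$ and $G$, the link of $v$ in $\Gamma_F$ is a simplex, and the signs of these faces add up to zero. Therefore
$$ \lambda_v(x) \ = \ h(\lk_\Gamma(v),x) - h(\lk_{\Gamma_G}(v),x). $$
The first link is the cone over $S$ with one $(d-1)$-dimensional simplex attached along a single face of dimension $d-2$. Its $h$-polynomial is $h(S,x) + x$. The second link is $S$ with one facet removed, so its $h$-polynomial is $h(S,x) - x^{d-1}$. Thus $\lambda_v(x) = x + x^{d-1}$, and (\ref{eq:sum}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
(a) Let $N$ be the boundary complex of a $(d+1)$-dimensional cube with one facet removed. This is a ball. The link of a boundary vertex is the boundary of a $d$-dimensional simplex with one facet removed, so $N$ is collared. There are $2^d$ interior vertices, and the link of each has $h$-polynomial $1+x+\cdots+x^d$. Proposition \ref{prop:glue} gives the stated formula for $\ell_C(\Gamma,x)$, and (\ref{eq:rel}) gives the one for $\LR_C(\Gamma,x)$. We have $\LR_1 > \LR_2$ and $\LR_{d-1} < \LR_d$. For $d \ge 4$ we also have $\ell_1 > \ell_2$ and $\ell_{d-2} < \ell_{d-1}$.

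(b) Let $Y$ be the boundary of $[-1,1]^d$, subdivided into unit cubes, and let $I = [-1,1]$, regarded as a single edge. Let $N$ be the quotient of $Y \times I$ by the involution $(y,t) \mapsto (-y,-t)$.

Every face $E$ of $Y$ lies in a hyperplane $y_j = \pm 1$, and $-E$ lies in the opposite hyperplane. A unit cube cannot meet both. Hence no face of $Y \times I$ meets both another face and its image under the involution. It follows that the faces embed in the quotient and that any two of them intersect in a common face, so $N$ is a cubical complex.

The boundary of $N$ is isomorphic to $Y$ and contains all vertices of $N$. Each vertex link in $N$ is the cone over the corresponding link in $Y$, so $N$ is collared. Moreover, $N$ is an interval bundle over the real projective space of dimension $d-1$, which is $\QQ$-acyclic because $d$ is odd. Proposition \ref{prop:glue} gives $\ell_C(\Gamma,x) = 2^{d-1}(x+x^{d-1})$. By (\ref{eq:rel}),
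$$ \LR_C(\Gamma,x) \ = \ 2^{d-1} x^2 \, \frac{1+x^{d-2}}{1+x} \ = \ 2^{d-1}(x^2-x^3+\cdots+x^{d-1}). \qedhere $$
\end{proof}

\begin{remark}
In the example of part (b), the restrictions to all proper faces of $C$ are balls and all vertex links are PL balls. The example is a CW-regular subdivision in the sense of \cite[Section 7.2]{Ath10}, where the nonnegativity of the short local $h$-vector continues to hold. Thus a proof that $\LR_C(\Gamma,x) \ge 0$ for all locally quasi-geometric subdivisions must use more about the global topology of $\Gamma$ than its rational homology.
\end{remark}

The subdivisions constructed here are not geometric, since the interior face $G$ has all its vertices in a facet of $C$. This leaves the following question.

\begin{question}
Does Theorem \ref{thm:pos} hold without the regularity assumption?
\end{question}

By the proof in Section \ref{sec:pos}, it would suffice to show that $\lambda_v(x)$ is always $d$-unimodal for geometric subdivisions. When $v$ is a vertex of $C$, this is an instance of the unimodality problem for local $h$-vectors of geometric triangulations of a simplex; see \cite[Question 3.5]{Ath12} and \cite{LS25}.

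\end{document}
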